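# A direct proof of the local Fourier duality of Kac–Schwarz connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luu proved that the p–q duality of two-dimensional gravity is a local Fourier duality between two Kac–Schwarz connections. We prove this in about a page from the definition of the local Fourier transform. The only tools are the Cayley–Hamilton theorem and cancellation of leading terms. Each connection has a generator annihilated by the same element of the Weyl algebra, and matching the two generators gives the isomorphism. The argument also proves the companion-matrix form of the duality, and it needs no parity assumption.

## 1. The theorem and its history

Let $W,Q\in\mathbb C[z]$ have coprime positive degrees $p,q$. On $H=\mathbb C((z^{-1}))$ consider the operators

$$
D_W=\frac1{W'}\frac{d}{dz}-\frac{p-1}{2pW},\qquad
D_Q=\frac1{Q'}\frac{d}{dz}-\frac{q-1}{2qQ}.
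$$

Setting $x=W(z)$ identifies $H$ with $\mathbb C((x^{-1/p}))$, and setting $y=Q(z)$ identifies it with $\mathbb C((y^{-1/q}))$. The *Kac–Schwarz connections* of [Lu] are

$$
\widehat{\overline A}^{\,Q,W}=\frac d{dx}-\frac{p-1}{2px}-Q=D_W-Q,
\qquad
\overline A^{\,Q,W}=\frac d{dy}-\frac{q-1}{2qy}+W=D_Q+W.
$$

Both act on $H$. The first has rank $p$ over $\mathbb C((x^{-1}))$ and slope $(p+q)/p$. The second has rank $q$ over $\mathbb C((y^{-1}))$.

Let $(V,\nabla_x)$ be a connection over $\mathbb C((x^{-1}))$ whose slopes exceed $1$. Its *local Fourier transform* $\mathcal F(V)=\mathcal F^{(\infty,\infty)}(V)$ is the same topological $\mathbb C$-vector space $V$, with

$$
y=-\nabla_x,\qquad \nabla_y=x. \tag{1}
$$

The action of $\mathbb C[y,y^{-1}]$ is extended to $\mathbb C((y^{-1}))$ by continuity. The transform is due to Bloch–Esnault [BE] and García López [GL]. The definition above is Arinkin's [Ar, §§2.2–2.3]; see also [BE, Proposition 3.12]. It is the one adopted in [Lu], where $\mathcal F$ is written $\mathcal F^{\rm loc}$.

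**Theorem.** *For all polynomials $W,Q$ of coprime positive degrees,*

$$
\mathcal F\Big(\widehat{\overline A}^{\,Q,W}\Big)\cong \overline A^{\,Q,W}.
$$

### Previous results

The p–q duality was studied by Fukuma–Kawai–Nakayama [FKN] and by Kharchev–Marshakov [KM], who related the two Kac–Schwarz operators by an integral transform. Formal $\hbar$-expansions of such transforms are developed in [ABDKS]. I know of two proofs of the duality as a statement about formal connections.

* **Luu [Lu, Theorem 2]** proved the Theorem for odd $p$. His proof substitutes into the explicit formula for $\mathcal F$ due to Fang [Fa], Sabbah [Sa] and Graham-Squire [GS], so the main work lies in that formula. Its most direct proof, in [GS], uses Arinkin's construction of fractional powers of operators. It expands these powers, inverts a Puiseux series under composition, and reduces the result by gauge transformations. Luu's corollary for companion matrices also needs a Levelt–Turrittin diagonalization, taken from Liu–Schwarz [LiS].

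* **Luu and Schwarz [LuS]** gave a conceptual proof of a version for KP orbits of normalized quantum curves, with no parity assumption. It uses Sato theory, the Levelt–Turrittin classification and the stationary phase principle. It then invokes the same explicit formula to identify the transformed connection.

### What is new

The contribution of this note is the proof. It constructs the isomorphism directly from (1) and uses none of the results just listed. It involves no fractional powers of operators, no compositional inverses, no normal forms of connections and no integrals. Its one computation is the sum of an arithmetic progression. It does not reprove the general formula for $\mathcal F$, which coprimality makes unnecessary here. I do not claim the removal of the parity assumption as new.

Several ingredients are classical. Step 1 below is the constant-coefficient case of the Burchnall–Chaundy relation [BC], and Step 2 is Frobenius' method. For $W=z^p$ and $Q=z$, the generator found in the first connection is, up to normalization, the generalized Airy series of Kac and Schwarz [KS]; see also [DHS]. The idea of explaining the duality by reading one module over the Weyl algebra in two ways comes from [LuS].

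## 2. Proof of the Theorem

For $f\in H$, let $\deg f$ be the largest exponent of $z$ occurring in $f$, with $\deg 0=-\infty$. Dots stand for terms of lower degree. A linear operator $A$ on $H$ has *order at most $m$* if $\deg Af\le\deg f+m$ for all $f$. Such an operator is continuous for the $z^{-1}$-adic topology. Successive cancellation of leading terms gives the following fact.

> **(∗)** If $e_n\in H$ has degree exactly $n$ for each integer $n\le N$, then every $f\in H$ of degree at most $N$ is uniquely a convergent sum $\sum_{n\le N}\lambda_ne_n$ with $\lambda_n\in\mathbb C$.

By (1), the operators $(\nabla_y,y)$ on the two sides of the Theorem are

$$
(X_1,Y_1)=(W,\;Q-D_W),\qquad (X_2,Y_2)=(W+D_Q,\;Q).
$$

It suffices to construct a degree-preserving $\mathbb C$-linear bijection $T:H\to H$ with

$$
TX_1=X_2T,\qquad TY_1=Y_2T. \tag{2}
$$

Indeed, such a $T$ is continuous, so the second identity makes it $\mathbb C((y^{-1}))$-linear. The first identity says that it respects the connections.

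Let $a,b$ be the leading coefficients of $W,Q$. All we use about $D_W$ is that

$$
[D_W,W]=1,\qquad D_W\text{ has order at most }-p,\qquad
D_Wz^n=\frac1{ap}\Big(n-\frac{p-1}2\Big)z^{n-p}+\cdots. \tag{3}
$$

The same holds for $D_Q$, with $(Q,b,q)$ in place of $(W,a,p)$.

Write $(X,Y)$ for either pair. Then $[X,Y]=1$, and $X$ and $Y$ raise degrees by exactly $p$ and $q$ respectively. By (∗), both are invertible. Since $p$ and $q$ are coprime,

$$
(i,j)\mapsto pi+qj\quad\text{is a bijection}\quad \mathbb Z\times\{0,\dots,p-1\}\to\mathbb Z, \tag{4}
$$

and $g=(p-1)(q-1)/2$ is an integer.

**Step 1. A relation between $W$ and $Q$.** The ring $\mathbb C[z]$ is a free $\mathbb C[W]$-module with basis $1,z,\dots,z^{p-1}$. The Cayley–Hamilton theorem, applied to multiplication by $Q$, gives a finite relation

$$
Q^p=\sum_{i\ge0,\ 0\le j<p}c_{ij}W^iQ^j,\qquad c_{ij}\in\mathbb C. \tag{5}
$$

By (4), the nonzero terms on the right have distinct degrees. Hence $c_{q0}=b^p/a^q$, and every other nonzero term has $pi+qj<pq$.

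**Step 2. For each pair, the same relation holds on a vector of degree $-g$.** Put

$$
L=Y^p-\sum c_{ij}X^iY^j,\qquad d=pq-p-q.
$$

Multiply out $L$ in terms of $W,Q,D_W,D_Q$. The terms containing neither $D_W$ nor $D_Q$ cancel by (5). Each replacement of a factor $Q$ by $D_W$, or of a factor $W$ by $D_Q$, lowers the bound on the order by $p+q$. So the only remaining terms that can have order $d$ come from a single replacement in $Y^p$ or $X^q$. Up to an operator of order at most $d-1$, the operator $L$ therefore equals

$$
-\sum_{k=0}^{p-1}Q^{p-1-k}D_WQ^k
\qquad\text{or}\qquad
-\frac{b^p}{a^q}\sum_{k=0}^{q-1}W^{q-1-k}D_QW^k,
$$

for the first and second pair respectively. Apply this to $z^n$, using (3) and

$$
\sum_{k=0}^{p-1}\frac1p\Big(n+kq-\frac{p-1}2\Big)
\;=\;n+g\;=\;
\sum_{k=0}^{q-1}\frac1q\Big(n+kp-\frac{q-1}2\Big). \tag{6}
$$

For both pairs the result is

$$
Lz^n=-\frac{b^{p-1}}a\,(n+g)\,z^{n+d}+\cdots.
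$$

Thus the series $Lz^n$ with $n<-g$ take each degree below $d-g$ exactly once, and $Lz^{-g}$ also has degree below $d-g$. By (∗), we can write $Lz^{-g}=\sum_{n<-g}\lambda_nLz^n$. The series $v=z^{-g}-\sum_{n<-g}\lambda_nz^n$ then satisfies

$$
Lv=0,\qquad \deg v=-g.
$$

**Step 3. Matching the two vectors.** For each pair, with its own $v$, put

$$
e_{ij}=X^iY^jv\qquad(i\in\mathbb Z,\ 0\le j<p).
$$

The degree of $e_{ij}$ is $pi+qj-g$, so by (4) every integer degree occurs exactly once. By (∗), there is a degree-preserving linear bijection $T:H\to H$ sending each $e_{ij}$ of the first pair to the corresponding $e_{ij}$ of the second.

The relation $[X,Y]=1$ gives $YX^i=X^iY-iX^{i-1}$ for all $i\in\mathbb Z$. Together with $Lv=0$, this gives

$$
Xe_{ij}=e_{i+1,j},\qquad
Ye_{ij}=-i\,e_{i-1,j}+
\begin{cases}
e_{i,j+1}, & j<p-1,\\[2pt]
\sum_{k,l}c_{kl}\,e_{i+k,l}, & j=p-1.
\end{cases}
$$

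These formulas are the same for both pairs. So (2) holds on every $e_{ij}$, and by continuity on all of $H$. ∎

**Remark.** The original Kac–Schwarz operators of [KM] use $\frac1{W'}\frac d{dz}-\frac{W''}{2W'^2}$ in place of $D_W$, and similarly for $D_Q$. These operators also satisfy (3), so the proof applies to them verbatim.

**Example.** Let $W=z^2$ and $Q=z$, so that $L=Y^2-X$ and $g=0$. For the second pair, $L=-d/dz$ and $v=1$. For the first pair,

$$
Lz^n=-nz^{n-1}+\tfrac1{16}(2n-1)(2n-5)z^{n-4},
$$

so $v=1-\frac5{48}z^{-3}+\cdots$ is the asymptotic series of the Airy function. The isomorphism $T$ sends this series to $1$.

## 3. The companion-matrix form of the duality

Define the $p\times p$ polynomial matrix $M(p,q)$ by

$$
z^q\cdot z^i=\sum_{j=0}^{p-1}M(p,q)_{ij}(z^p)\,z^j\qquad(0\le i<p).
$$

Luu states the p–q duality itself for the D-modules at infinity of the two systems

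$$
\widehat\nabla^{q,p}=\frac d{dx}+M(p,q)(x),\qquad
\nabla^{q,p}=\frac d{dy}-M(q,p)(y).
$$

Here the D-module of a system $\frac d{dx}-B$ is the one it presents. It has a basis $(u_i)$ over $\mathbb C((x^{-1}))$ with $\nabla_xu_i=\sum_jB_{ij}u_j$, as in the equations for the basis vectors in [Lu, §2.2.2].

**Corollary** ([Lu, Corollary 4.2], for odd $p$). *For all coprime positive integers $p,q$,*

$$
\mathcal F\big(\widehat\nabla^{q,p}\big)\cong\nabla^{q,p}.
$$

*Proof.* Identify the first module with $H$ by $x^mu_i\mapsto z^{pm+i}$, and the second with $H$ by $y^mu_i\mapsto z^{qm+i}$. The two connections become $\Delta_p-z^q$ and $\Delta_q+z^p$, where $\Delta_r$ is the continuous operator given by

$$
\Delta_rz^n=\lfloor n/r\rfloor\,z^{n-r}.
$$

Run the proof of the Theorem with $W=z^p$ and $Q=z^q$, and with $\Delta_p,\Delta_q$ in place of $D_W,D_Q$. The first two properties in (3) still hold. The third was used only through the sums (6), and their values do not change. Indeed, the integers $n+kq$ with $0\le k<p$ have every remainder modulo $p$ exactly once, so

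$$
\sum_{k=0}^{p-1}\Big\lfloor\frac{n+kq}p\Big\rfloor
=\sum_{k=0}^{p-1}\frac1p\Big(n+kq-\frac{p-1}2\Big)=n+g.
$$

The same holds with $p$ and $q$ exchanged. ∎

For $W=z^p$ and $Q=z^q$, the formulas of Step 3 are the same for all four pairs of operators considered in Sections 2 and 3. Matching the vectors $e_{ij}$ therefore also gives

$$
\widehat\nabla^{q,p}\cong\widehat{\overline A}^{\,z^q,z^p},\qquad
\nabla^{q,p}\cong\overline A^{\,z^q,z^p}.
$$

These are the two identifications that [Lu] takes from [LiS].
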